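\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\PSO}{\mathrm{PSO}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Polynomials in normal random variables:\\ Stein operators, approximation and the failure of characterisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

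\begin{document}
\maketitle

\begin{abstract}
We show that Stein operators with polynomial coefficients characterise every polynomial of degree $q$ in $d$ independent normal variables if and only if $d=1$ or $q\le2$. For $d=1$ we extend Stein's method to all polynomial targets, with error bounds whose exponent is optimal. For $d\ge2$ and $q\ge3$ we construct a second law that satisfies all polynomial Stein identities of the target at once. This happens for $X_1(3X_1^2+X_2^2)$, for a set of positive measure in every Wiener chaos of order at least three over $\R^d$, $d\ge3$, and for most forms of even degree $q\ge6$ in high dimension. The obstruction comes from small critical values of the polynomial on the complex sphere.
\end{abstract}

\section{Introduction}

Stein's method \cite{stein} starts from the fact that $W$ is standard normal exactly when $\E[f'(W)-Wf(W)]=0$ for a rich enough class of functions $f$. To carry the method over to another target $Y$, three things are needed. The first is an operator $\cA$ with $\E\cA f(Y)=0$. The second is a proof that no other law satisfies these identities. The third is control of the Stein equation
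\begin{equation}\label{eq:stein}
\cA f(y)=h(y)-\E h(Y),
\end{equation}
so that a small value of $\E\cA f(W)$ forces $W$ to be close to $Y$. In this paper we study the second and third steps when $Y=P(X_1,\dots,X_d)$ is a \emph{Gaussian polynomial}, that is, a real polynomial in independent standard normal variables.

\subsection{Stein operators for products and Gaussian polynomials}

Operators with polynomial coefficients are the ones best suited to couplings and to Malliavin calculus \cite{np}. Gaunt \cite{gpn,gngb} found such operators for products of independent normal, beta and gamma variables; see also \cite{gms}. Their order grows with the number of factors, and bounding the solutions of the higher order Stein equations was left open in \cite{gngb}.

A product of $q$ independent centred normals lies in the $q$-th Wiener chaos. Extending the Malliavin--Stein method to targets beyond the second chaos, and in particular to $P(X_1)$ with $\deg P\ge3$, is a problem raised by Peccati \cite{peccati}. Operators for the Hermite polynomials $H_3(X_1)$ and $H_4(X_1)$ were found in \cite{g34}, and Azmoodeh, Gasbarra and Gaunt \cite{agg1} developed an algorithm for general Gaussian polynomials. Existence is never an obstacle. By Bernstein's theory of holonomic functions \cite{bernstein}, every Gaussian polynomial has a non-zero polynomial Stein operator.

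Much less is known about the other two steps. In \cite{agg2} it is shown case by case that the operators of minimal degree characterise $H_q(X_1)$ for $q\le8$, and that the product normal operator characterises products of at most eight normals. No error bounds are given there. The papers \cite{agg2,agg3} also exhibit individual operators that are not characterising, even for the normal law. In those examples a better choice of operator removes the difficulty. We ask whether a better choice always exists.

Let $\PSO(Y)$ be the set of all polynomial Stein operators of $Y$. We call $Y$ \emph{Stein determinate} if every $W$ with finite moments and $\PSO(Y)\subseteq\PSO(W)$ has the same law as $Y$. If $Y$ is not Stein determinate, then no family of polynomial Stein operators, of whatever order and degree, can identify its law.

\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $d,q\ge1$. All Gaussian polynomials of degree $q$ in $d$ variables are Stein determinate if and only if $d=1$ or $q\le2$.
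\end{theorem}

The case $q\le 2$ is known, see \cite{agg2}, and the rest follows from Theorems \ref{thm:one} and \ref{thm:several}. Table \ref{tab} summarises what we prove.

\begin{table}[ht]
\centering
\caption{Polynomial Stein operators for Gaussian polynomials of degree $q\ge3$.}\label{tab}
\begin{tabular}{lll}
\hline
Target & Conclusion & Result\\
\hline
$d=1$, every $P$ & one operator characterises, with error bounds & Theorem \ref{thm:one}\\
$X_1(3X_1^2+X_2^2)$ & not Stein determinate & Theorem \ref{thm:several}\\
forms, $d\ge2$ & not determinate on a set of positive measure & Theorem \ref{thm:several}\\
$q$-th chaos, $d\ge3$ & not determinate on a set of positive measure & Theorem \ref{thm:several}\\
forms, $q\ge6$ even or $q\ge32$ & not determinate with probability $\to1$ as $d\to\infty$ & Corollary \ref{cor:typical}\\
every Gaussian polynomial & error bounds with finitely many extra terms & Corollary \ref{cor:general}\\
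\hline
\end{tabular}
\end{table}

For $d=1$ we bound a smooth distance from $W$ to $P(X_1)$ by a power of the Stein discrepancy of $W$, and we deduce a Malliavin--Stein bound. For $d\ge2$ we construct a second law with the same moments as $Y$ and a density comparable to that of $Y$. Perturbing a density by a function with vanishing moments is a classical device for the moment problem; compare Berg \cite{berg}. Here the perturbation must also solve every differential equation with polynomial coefficients that the density solves. This is a much stronger demand: $X_1^3$ is not determined by its moments \cite{berg}, yet it is Stein determinate.

The error bounds rest on a solution of the Stein equation for an arbitrary polynomial operator (Theorem \ref{thm:solve}), which covers all the operators of \cite{gngb}. The bounds carry polynomial weights and the constants are not explicit.

\subsection{Outline of the paper}

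In Section 2 we solve polynomial Stein equations. Section 3 treats one normal variable and Section 4 treats several. Two proofs are deferred to Appendix A, and Appendix B states the published results that we use.

\medskip
\emph{Notation.} $\cO$ is the space of smooth real functions on $\R$ all of whose derivatives have at most polynomial growth, and $C_b^\infty$ is the subspace on which all derivatives are bounded. We write $\|h\|_l=\max_{j\le l}\sup|h^{(j)}|$ and
\[
d_l(W,Y)=\sup\{|\E h(W)-\E h(Y)|:h\in C_b^\infty,\ \|h\|_l\le1\}.
\]
A \emph{polynomial operator} is $\cA=\sum_{j=0}^Tp_j(y)\partial^j$ with real polynomials $p_j$ and $p_T\neq0$. Its order is $T$, its degree is $\deg\cA=\max_j\deg p_j$, and its formal adjoint is $\cA^*$. It belongs to $\PSO(Y)$ if $\E\cA f(Y)=0$ for all $f\in\cO$; we include the zero operator in $\PSO(Y)$. The law of $Y$ is $\mu$, the standard normal density is $\varphi$, and $\hat\kappa(t)=\kappa(e^{it\cdot})$. Positive constants $c,C$ may change from line to line.

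\section{Stein equations with polynomial coefficients}

\subsection{Preliminary results}

Let $Y$ have finite moments. By a cut-off argument, $\cA\in\PSO(Y)$ if and only if $\cA^*\mu=0$ in the sense of distributions. By Fourier transformation, an equation $\sum_ka_k(t)\hat\mu^{(k)}(t)=0$ on $\R$ with polynomial coefficients holds if and only if the real and imaginary parts of $\sum_k(iy)^ka_k(-i\partial)$ lie in $\PSO(Y)$.

This settles the case $q\le2$. After a rotation, $Y=c+\sum_j(a_jX_j^2+b_jX_j)$, so $\hat\mu$ has no real zeros and $\hat\mu'/\hat\mu$ is rational. The resulting first order equation has only one solution that is a characteristic function.

The set $\PSO(Y)$ is closed under composition on the right with polynomial operators. The next lemma shows that an operator of minimal degree carries all the information in it.

\begin{lemma}\label{lem:min}
Let $\cA$ have minimal degree among the non-zero elements of $\PSO(Y)$. Then $\cB\cO\subseteq\cA\cO$ for every $\cB\in\PSO(Y)$.
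\end{lemma}

\begin{proof}
Write $\cA=y^ma(\partial)+\cdots$ and $\cB=y^nb(\partial)+\cdots$, where the dots have lower degree and $n\ge m$. Then $\cB a(\partial)-\cA y^{n-m}b(\partial)$ lies in $\PSO(Y)$ and has degree less than $n$. By induction, $\cB a(\partial)^r=\cA\mathcal C$ for some $r$ and some polynomial operator $\mathcal C$. It remains to note that $a(\partial)$ maps $\cO$ onto $\cO$. Indeed, for $z\in\C$ the equation $u'-zu=f$ is solved by $u(y)=\int_{y_0}^ye^{z(y-s)}f(s)\dd s$, where $y_0=+\infty,0,-\infty$ according as $\Re z$ is positive, zero or negative.
\end{proof}

\begin{lemma}\label{lem:origin}
Let $\nu$ be a function with $\int|y^n\nu(y)|\dd y<\infty$ and $\int y^n\nu(y)\dd y=0$ for all $n\ge0$. If $\cB$ is a polynomial operator and $\cB^*\nu=0$ on $\R\setminus\{0\}$, then $\int\nu\,\cB f\dd y=0$ for all $f\in\cO$.
\end{lemma}

\begin{proof}
The distribution $\cB^*\nu$ is supported at the origin. It vanishes on polynomials, because $\cB$ maps polynomials to polynomials. Hence it is zero.
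\end{proof}

\subsection{Solution of the Stein equation}

In general, centring $h$ as in (\ref{eq:stein}) is not the only condition needed for a solution in $\cO$. There are, however, only finitely many conditions. The following theorem is a global version of Malgrange's local solvability theorem \cite{malgrange}, and it is proved in Appendix A.

\begin{theorem}\label{thm:solve}
Let $\cA$ be a polynomial operator of order $T\ge1$. Let $K$ be the space of linear functionals on $\cO$ that vanish on $\cA\cO$.

(i) $K$ has a finite basis $\kappa_1,\dots,\kappa_N$, and there are $h_1,\dots,h_N\in C_c^\infty(\R)$ such that for every $h\in\cO$ the equation
\begin{equation}\label{eq:solve}
\cA f=h-\sum_{i=1}^N\kappa_i(h)h_i
\end{equation}
has a solution $f\in\cO$.

(ii) For every $k$ there are $l$ and $C$ such that, for all $h\in C_b^\infty$, we have $|\kappa_i(h)|\le C\|h\|_l$ and some solution satisfies $|f^{(j)}(y)|\le C\|h\|_l(1+|y|)^l$ for $0\le j\le k$.

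(iii) Each $\kappa\in K$ restricts to a distribution. If $\chi\in C_c^\infty(\R)$ equals $1$ near the origin, then $\kappa(h)=\lim_{R\to\infty}\kappa(h\chi(\cdot/R))$ for all $h\in\cO$.
\end{theorem}

For $k\ge T$ and $\E|W|^{l+\deg\cA}<\infty$, define the Stein discrepancy
\[
\Delta_{k,l}(W)=\sup\big\{|\E\cA f(W)|:f\in\cO,\ |f^{(j)}(y)|\le(1+|y|)^l\text{ for }0\le j\le k\big\}.
\]
Put $\kappa_W=\sum_i\E h_i(W)\,\kappa_i$. This lies in a bounded subset of $K$ that does not depend on $W$. Evaluating (\ref{eq:solve}) at $W$ gives, with $l$ as in (ii),
\begin{equation}\label{eq:near}
|\E h(W)-\kappa_W(h)|\le C\|h\|_l\,\Delta_{k,l}(W),\qquad h\in C_b^\infty .
\end{equation}
If $\cA\in\PSO(Y)$ then $\kappa_Y=\mu$, and we obtain the following bound.

\begin{corollary}\label{cor:general}
Let $\cA\in\PSO(Y)$ have order $T\ge1$. For every $k\ge T$ there are $l$ and $C$ such that, whenever $\E|W|^{l+\deg\cA}<\infty$,
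\[
d_l(W,Y)\le C\Big(\Delta_{k,l}(W)+\sum_{i=1}^N|\E h_i(W)-\E h_i(Y)|\Big).
\]
\end{corollary}

The remaining question is whether the last sum can be dropped.

\section{Polynomials in one normal variable}

\subsection{Approximation theorems}

Throughout this section $X\sim N(0,1)$ and $Y=P(X)$, where $P$ has degree $q\ge3$. We let $\cA=\sum_{j=0}^Tp_j\partial^j$ be a non-zero element of $\PSO(Y)$ of minimal degree. Put $n=q$ if $q$ is odd and $n=q/2$ if $q$ is even.

\begin{theorem}\label{thm:one}
(i) Let $\alpha=1$ if $n\le3$, and let $0<\alpha<1-\cos(2\pi/n)$ if $n\ge4$. For every $k\ge T$ there are $l$ and $C$ such that
\begin{equation}\label{eq:holder}
d_l(W,Y)\le C\,\Delta_{k,l}(W)^\alpha
\end{equation}
whenever $\E|W|^{l+\deg\cA}<\infty$. In particular, $\cA$ characterises the law of $Y$, and $Y$ is Stein determinate.

(ii) If $n\ge5$, $P(x)=x^q$ and $\alpha>1-\cos(2\pi/n)$, then (\ref{eq:holder}) fails for all $k$, $l$ and $C$.
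\end{theorem}

The distribution function of $Y$ is H\"older continuous of order $1/q$. Smoothing indicators therefore bounds the Kolmogorov distance by $Cd_l(W,Y)^{1/(lq+1)}$.

Before proving the theorem, we record the resulting Malliavin--Stein bound. Let $D$ be the Malliavin derivative and $\mathbf L$ the Ornstein--Uhlenbeck generator. Following the Stein chains of \cite{agg1}, set
\[
G_0=p_0(F),\qquad G_j=p_j(F)+\langle DF,-D\mathbf L^{-1}G_{j-1}\rangle,\quad 1\le j\le T .
\]

\begin{corollary}
Let $F$ lie in the sum of the Wiener chaoses of order at most $r$, with $\E F^2\le M$. With $\alpha$ as in Theorem \ref{thm:one}(i) and $l$ corresponding to $k=T$,
\[
d_l(F,Y)\le C\Big(\big\|\E[G_T\mid F]\big\|_{L^2}+\sum_{j<T}|\E G_j|\Big)^\alpha ,
\]
where $C$ depends only on $P,\cA,\alpha,r$ and $M$.
\end{corollary}

\begin{proof}
We iterate the formula $\E[Gf(F)]=\E G\,\E f(F)+\E[f'(F)\langle DF,-D\mathbf L^{-1}G\rangle]$ from \cite{np}. This gives
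\[
\E\cA f(F)=\E[G_Tf^{(T)}(F)]+\sum_{j<T}\E G_j\,\E f^{(j)}(F).
\]
Hypercontractivity bounds the moments of $F$, and (\ref{eq:holder}) applies.
\end{proof}

\subsection{Solutions of the adjoint equation}

After scaling we may assume that $P$ is monic. Let $K$ be the space of Theorem \ref{thm:solve}. By Lemma \ref{lem:min}, each $\kappa\in K$ vanishes on $\cB\cO$ for every $\cB\in\PSO(Y)$. Let $x_1(y),\dots,x_q(y)$ be the local branches of $P^{-1}$, and put $w_j=x_j'\,\varphi(x_j)$.

\begin{lemma}\label{lem:tails}
Near $+\infty$ and near $-\infty$, every $\kappa\in K$ is a linear combination of $w_1,\dots,w_q$.
\end{lemma}

\begin{proof}
We have $w_j^{(k)}=R_k(x_j)\varphi(x_j)$, where $R_0=1/P'$ and $R_{k+1}=(R_k'-xR_k)/P'$. The field $\R(x)$ has degree $q$ over $\R(P)$, so there is a least $r$ for which $R_0,\dots,R_r$ are dependent over $\R(P)$. Write the relation as $\sum_kb_k(P)R_k=0$ with polynomials $b_k$. Then $\mathcal M=\sum_kb_k(y)\partial^k$ annihilates each $w_j$.

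The functions $R_0,\dots,R_{r-1}$ extend to a basis of $\R(x)$ over $\R(P)$, and a basis has non-zero discriminant. Hence the matrix $(R_k(x_j))_{k<r,\,j\le q}$ has rank $r$ at a generic point, and the $w_j$ span all solutions of $\mathcal Mw=0$.

Away from the critical values of $P$, the density of $Y$ is a signed sum of some of the $w_j$. So $\mathcal M\mu$ has finite support, and $s\mathcal M\mu=0$ for some non-zero polynomial $s$. Thus $(s\mathcal M)^*\in\PSO(Y)$, and $\mathcal M\kappa=0$ for large $|y|$.
\end{proof}

Fix one end of the real line and put $\sigma=|y|^{2/q}/2$. The branches are convergent Puiseux series $x_j=\zeta_j\sqrt{2\sigma}\,(1+O(\sigma^{-1/2}))$, where the $\zeta_j$ are the $q$-th roots of $1$ at $+\infty$ and of $-1$ at $-\infty$. Therefore $\frac{\mathrm d}{\mathrm d\sigma}\log w_j$ is a convergent power series in $\sigma^{-1/2}$ with constant term $-\zeta_j^2$. In particular, for every $\varepsilon>0$,
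\begin{equation}\label{eq:upper}
|w_j|\le Ce^{-(\Re\zeta_j^2-\varepsilon)\sigma}.
\end{equation}
We call a branch \emph{real} if $\zeta_j^2=1$, \emph{imaginary} if $\zeta_j^2=-1$, and \emph{oscillating} otherwise. The real branches are exactly those that take real values. Each class is closed under conjugation. So we can write the tail of $\kappa\in K$ as $\kappa^{\rm re}+\kappa^{\rm im}+\kappa^{\rm osc}$, where the three parts are real functions spanned by the respective classes and depend linearly on $\kappa$. The next lemma is proved in Appendix A.

\begin{lemma}\label{lem:sign}
Let $V$ be the space of real functions in the complex span of one class, with any norm, and let $\gamma$ be the maximum of $\Re\zeta_j^2$ over that class. For every $\varepsilon>0$ there are $c,A,\sigma_1>0$ with the following property. For all $w\in V$ and $\sigma\ge\sigma_1$, the interval $[\sigma,\sigma+A]$ contains an interval of length $c$ on which
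\[
|w|\ge c\|w\|e^{-(\gamma+\varepsilon)\sigma}.
\]
For the oscillating class, the interval can be chosen so that also $w\le0$ on it.
\end{lemma}

As $q\ge3$, such an interval has length at least $1$ in the variable $y$ once $\sigma$ is large. It then supports a translate of a fixed smooth probability density, which we call a \emph{bump}. By Theorem \ref{thm:solve}(ii), each $\kappa\in K$ is bounded on bumps. If $\kappa^{\rm im}\ne0$, then Lemma \ref{lem:sign} with $\gamma=-1$ and (\ref{eq:upper}) show that $\kappa^{\rm im}$ dominates the other two parts and makes $\kappa$ unbounded on bumps. Hence $\kappa^{\rm im}=0$ at both ends.

\begin{lemma}\label{lem:rigid}
If $\kappa\in K$ has $\kappa^{\rm osc}=0$ at both ends, then $\kappa$ is a multiple of $\mu$.
\end{lemma}

\begin{proof}
Let $\mu_\pm$ be the image under $P$ of the normal law restricted to $\pm x>0$. The tails of $\kappa$ involve only real branches, so $\kappa$ is a combination of $\mu_+$ and $\mu_-$ plus a distribution of compact support. After subtracting a multiple of $\mu=\mu_++\mu_-$, we have
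\[
\kappa=a\mu_++\kappa_0,\qquad \kappa_0\text{ compactly supported}.
\]
If $P$ is even then $\mu_+=\mu_-$, and we can arrange that $a=0$. We must show that $\kappa=0$.

For $t$ on the Riemann surface of the logarithm and $j\in\mathbb Z/q\mathbb Z$, let $\Gamma_j$ be the ray $\arg x=(\pi/2+2\pi j-\arg t)/q$. Put
\[
I_j(t;g)=\int_{\Gamma_j}g(x)e^{itP(x)}\varphi(x)\dd x,\qquad I_j(t)=I_j(t;1).
\]
These functions are holomorphic, and $I_j(te^{2\pi i})=I_{j-1}(t)$. Rotating the positive axis onto $\Gamma_0$ shows that $\hat\mu_+(t)=I_0(t)$ for $t>0$.

\emph{Step 1: for fixed $t$, the matrix $(I_j(t;x^m)-I_0(t;x^m))$, with $1\le j\le q-1$ and $0\le m\le q-2$, is invertible.} This is a classical fact about periods; see \cite{be} for a general form. Put $\omega=itP-x^2/2$. Suppose that $\deg g\le q-2$ and that the integrals $\int_{\Gamma_j}ge^\omega\dd x$ all have the same value $b$. The entire function $u=e^{-\omega}(\int_0^xge^\omega-b)$ has order at most $q$. It tends to zero along every ray on which $\Re(itx^q)\ne0$. By the Phragm\'en--Lindel\"of principle $u=0$, so $g=u'+\omega'u=0$.

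\emph{Step 2: $\hat\kappa=\sum_jc_jI_j$ on $t>0$, with $\sum_jc_j=0$.} The quotient of $\C(t)[x]$ by the subspace $\{u'+\omega'u\}$ has basis $1,x,\dots,x^{q-2}$. Let $r$ be least such that $1,iP,\dots,(iP)^r$ are dependent in it. Clearing denominators gives $\sum_ka_k(t)(iP)^k=u'+\omega'u$, with $u$ and the $a_k$ polynomials. Integrating against $e^\omega$ shows that $\sum_ka_k(t)\partial_t^k$ annihilates $\hat\mu$ on $\R$ and annihilates each $I_j-I_0$. The first fact gives Stein operators for $Y$, so this operator also annihilates $\hat\kappa$. By Step 1 and the minimality of $r$, the functions $I_j-I_0$ span its solutions on some interval of the positive axis. Since $\hat\kappa=aI_0+\hat\kappa_0$ is analytic on $t>0$, the claim follows.

\emph{Step 3.} We now have $\hat\kappa_0=\sum_jc_jI_j-aI_0$, and the left side is entire. Averaging over $t\mapsto te^{2\pi ik}$, $1\le k\le q$, gives
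\[
\hat\kappa_0=-\frac aq\sum_jI_j .
\]
If $a=0$ we are done. Otherwise $P$ is not even and $\sum_jI_j$ is entire. The function $\tau=\sum_jw_j$ is the derivative of a symmetric function of the roots, and is entire of order at most $2/q<1$. For generic $\arg t$, deform the rays $\Gamma_j$ into segments from $0$ to the roots of $P$, followed by the lifts of the ray $\{u:itu<0\}$. This gives
\[
\sum_jI_j(t)=\sum_j\int_0^{x_j(0)}e^{itP}\varphi\dd x+\sum_{m\ge0}\frac{\tau^{(m)}(0)}{(-it)^{m+1}} .
\]
The first sum is entire and the second converges for all $t\ne0$, so $\tau=0$. By (B2) in Appendix B, $x_j^2-x_k^2$ is a constant $b$ for some $j\ne k$. Then $\zeta_j=-\zeta_k$, and $P(x)=P(-\sqrt{x^2+b})$ for large $x$. If $b=0$ this says that $P$ is even. If $b\ne0$ the square root is irrational, so the odd part of $P$ vanishes. Both cases contradict our assumption.
\end{proof}

\subsection{Proof of Theorem \ref{thm:one}}

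(i) Write $\Delta=\Delta_{k,l}(W)$; we may assume $\Delta\le1$. Let $\rho_\pm$ be the norms of $\kappa_W^{\rm osc}$ at $\pm\infty$. Fix an end, let $\rho$ be the corresponding norm, and let $\chi$ be a bump in the interval where Lemma \ref{lem:sign} makes $\kappa_W^{\rm osc}$ negative. By (\ref{eq:near}) and (\ref{eq:upper}), for all $\sigma\ge\sigma_1$,
\begin{equation}\label{eq:pos}
0\le\E\chi(W)\le-c\rho\,e^{-(\gamma+\varepsilon)\sigma}+Ce^{-(1-\varepsilon)\sigma}+C\Delta .
\end{equation}

If $q$ is even, there is no real branch at $-\infty$. The middle term is then absent, and $\sigma=\sigma_1$ gives $\rho_-\le C\Delta$.

At any other end, the $\zeta_j^2$ run through the $n$-th roots of unity. If $n=2$ there is no oscillating branch. If $n\ge3$ then $\gamma=\cos(2\pi/n)$. When $n=3$ or $\Delta=0$, letting $\sigma\to\infty$ in (\ref{eq:pos}) gives $\rho=0$. Otherwise $\sigma=\sigma_1+\log(1/\Delta)$ gives $\rho\le C\Delta^{1-\gamma-2\varepsilon}$.

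In all cases $\rho_++\rho_-\le C\Delta^\alpha$. As $K$ is finite dimensional, Lemma \ref{lem:rigid} yields $\kappa_W=a\mu+\kappa'$ with $\|\kappa'\|\le C\Delta^\alpha$. Hence $|\E h(W)-a\E h(Y)|\le C\|h\|_l\Delta^\alpha$. Taking $h=1$ gives $|1-a|\le C\Delta^\alpha$, and (\ref{eq:holder}) follows.

(ii) On $y>0$ the density $p$ of $Y$ equals $\tilde p(y)=cy^{1/q-1}e^{-y^{2/q}/2}$. Continue $\tilde p$ analytically. Let $\vartheta=\pi$ for odd $q$ and $\vartheta=2\pi$ for even $q$, so that $2\vartheta/q=2\pi/n<\pi/2$. For $y>0$, let $\nu$ take the value $\Im\tilde p(ye^{i\vartheta})$ at the real point $ye^{i\vartheta}$, and let $\nu=0$ on the other half-line. Rotating the contour shows that $\int_0^\infty y^m\tilde p(ye^{i\vartheta})\dd y$ is real, so all moments of $\nu$ vanish. By analytic continuation and Lemma \ref{lem:origin}, $\int\nu\,\cA f\dd y=0$ for $f\in\cO$.

With $\gamma=\cos(2\pi/n)$ we have $|\nu|\le e^{(1-\gamma)\sigma}p$. Put $\sigma_R=R^{2/q}/2$ and $\eta=e^{-(1-\gamma)\sigma_R}$. Let $W_R$ have density proportional to $p+\eta\nu\mathbf 1_{[-R,R]}$, which is non-negative. The normalising constant differs from $1$, and $\Delta_{k,l}(W_R)$ differs from $0$, by at most
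\[
C\eta\int_{|y|>R}(1+|y|)^{l+\deg\cA}|\nu(y)|\dd y\le Ce^{-(1-\varepsilon)\sigma_R}.
\]
A fixed $h\in C_c^\infty(\R)$ with $\int h\nu\ne0$ gives $d_l(W_R,Y)\ge c\eta$ for large $R$. Letting $R\to\infty$ and then $\varepsilon\to0$ proves the claim. \hfill$\square$

\section{Polynomials in several normal variables}

\subsection{Failure of characterisation}

Throughout this section $X\sim N(0,I_d)$ with $d\ge2$, and $Y=P(X)$, where $P$ is a real form (a homogeneous polynomial) of degree $q\ge3$. If $P$ is harmonic, then $Y$ lies in the $q$-th Wiener chaos.

We call $W$ a \emph{twin} of $Y$ if it has a different law, the same moments, a density between $\frac12$ and $\frac32$ times that of $Y$, and $\PSO(Y)\subseteq\PSO(W)$. A variable with a twin is not Stein determinate.

Let $\Sigma=\{z\in\C^d:z\cdot z=1\}$ be the complex sphere, where $z\cdot z=\sum_jz_j^2$. Critical points and critical values will always refer to the restriction of $P$ to $\Sigma$. Put
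\[
M(P)=\min\Big(\max_{S^{d-1}}P,\ -\min_{S^{d-1}}P\Big).
\]
Let $v\ne0$ have argument $\theta\in[0,\pi]$, and put $\psi=\frac2q\max(\theta,\pi-\theta)$. We call $v$ \emph{small} if
\begin{equation}\label{eq:small}
\psi<\pi/2\qquad\text{and}\qquad|v|<M(P)(\cos\psi)^{q/2}.
\end{equation}

\begin{theorem}\label{thm:several}
Let $q\ge3$. Let $\cV$ be the space of all forms of degree $q$ in $d\ge2$ variables, or the space of harmonic forms of degree $q$ in $d\ge3$ variables.

(i) For Lebesgue almost every $P\in\cV$ that has a small critical value, $P(X)$ has a twin.

(ii) The set of forms with a small critical value contains a non-empty open subset of $\cV$.

(iii) Let $e=0$ for odd $q$ and $e=1$ for even $q$. Then
\[
X_1X_2^{\,e}\,(3X_1^2+X_2^2)\,(X_1^2+X_2^2)^{(q-3-e)/2}
\]
has a twin.
\end{theorem}

In high dimension the failure is typical.

\begin{corollary}\label{cor:typical}
Suppose that $q\ge6$ is even or that $q\ge32$. Let $P(x)=\sum J_{i_1\dots i_q}x_{i_1}\cdots x_{i_q}$, where the coefficients are independent standard normals, independent of $X$. As $d\to\infty$, the coefficients lie with probability tending to one in a set on which $P(X)$ has a twin.
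\end{corollary}

\begin{proof}
The law of $P$ is absolutely continuous. So, almost surely, its critical points are non-degenerate and its critical values are non-zero; see the proof of Lemma \ref{lem:cycle}. By Sudakov's inequality and Gaussian concentration, $M(P)\ge c\sqrt d$ with probability tending to one. For real $v$ we have $\psi=2\pi/q<\pi/2$. It is therefore enough to find, for each $\varepsilon>0$, a real critical value with $|v|\le\varepsilon\sqrt d$.

For $q\ge32$ this follows from (B5), since the function $\Theta_q$ there is strictly increasing just to the left of $0$. For even $q$, the form $P$ defines a Morse function on $\R\mathrm P^{d-1}$. All mod $2$ Betti numbers of this space equal $1$, so there is a critical point of index $\lfloor d/2\rfloor$. By (B4), with probability tending to one, every such point has $|P|\le\varepsilon\sqrt d$.
\end{proof}

\begin{remark}
Since a twin has the same moments as $Y$, the extra terms in Corollary \ref{cor:general} cannot be replaced by moments. We do not claim that a twin is itself a Gaussian polynomial. We also leave open whether Corollary \ref{cor:typical} holds for the remaining degrees $q\ge3$.
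\end{remark}

\subsection{Construction of a twin}

Write $Y=|X|^qU$, where $U=P(X/|X|)$ is bounded and independent of $|X|$. The variable $|X|^q$ has density and Mellin transform
\[
\varrho(z)=cz^{d/q-1}e^{-z^{2/q}/2},\qquad g(s)=\E|X|^{qs}=2^{qs/2}\,\frac{\Gamma((d+qs)/2)}{\Gamma(d/2)} .
\]
We will replace the law of $U$ by a weight on the complex segment $[0,v]$.

\begin{proposition}\label{prop:twin}
Let $v$ be small. Let $b\in L^1((0,1);\C)$ be non-zero and bounded near $0$. Suppose that, for every $\cL\in\PSO(U)$,
\begin{equation}\label{eq:hyp}
\int_0^1(\cL u^s)\big|_{u=v\tau}\,b(\tau)\dd\tau=0\qquad\text{for all large }s.
\end{equation}
Then $Y$ has a twin.
\end{proposition}

\begin{proof}
Define
\[
\nu(z)=\int_0^1\varrho\Big(\frac z{v\tau}\Big)\frac{b(\tau)}{v\tau}\dd\tau .
\]
This is holomorphic in the sector $|\arg z-\theta|<q\pi/4$. By (\ref{eq:small}), the sector contains all arguments in $[0,\pi]$.

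\emph{Step 1: domination.} Put $a=|v|(\cos\psi)^{-q/2}$ and fix $r$ with $a<r<M(P)$. Join a point of $S^{d-1}$ where $P>r$ to a point where $P<-r$ by a thin tube of parallel arcs. On each arc $P$ is Lipschitz and takes every value in $[-r,r]$. So the law of $U$ dominates a multiple of Lebesgue measure on $[-r,r]$, and the density $p$ of $Y$ satisfies
\[
p(y)\ge c\,m(|y|),\qquad m(t):=\int_0^r\varrho(t/u)\,\frac{\mathrm du}u .
\]
For $0\le\arg z\le\pi$ we have $|\varrho(z/(v\tau))|\le C\varrho(|z|/(a\tau))$. Choose $\tau_0\in(0,1)$ such that $b$ is bounded on $(0,\tau_0)$. That interval contributes at most $Cm(|z|)$ to $|\nu(z)|$. For $\tau\in[\tau_0,1]$ and $u\in[a,r]$ we have $\varrho(|z|/(a\tau))\le C\varrho(|z|/u)$, so the same bound holds for the rest of the integral. Hence
\[
|\nu(z)|\le Cm(|z|)\quad(0\le\arg z\le\pi),\qquad|\nu(y)|\le Cp(y)\quad(y\in\R\setminus\{0\}).
\]
The function $m$ is $O(t^{\delta-1})$ at $0$ for some $\delta>0$, and it decays faster than any power at infinity. Closing the contour in the upper half-plane shows that $\int_\R y^n\nu(y)\dd y=0$ for all $n\ge0$.

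\emph{Step 2: the Stein identities.} Along the ray $\arg z=\theta$,
\[
N(s):=\int z^s\nu(z)\dd z=g(s)\beta(s),\qquad\beta(s):=\int_0^1(v\tau)^sb(\tau)\dd\tau .
\]
In particular $\nu\not\equiv0$. Let $\cB\in\PSO(Y)$, and write $\cB y^s=\sum_{k\ge k_0}c_k(s)y^{s+k}$, a finite sum with polynomials $c_k$ and $k_0\le0$.

If $q$ is odd then $Y$ is symmetric, so the parts of $\cB$ with even and with odd $k$ are themselves in $\PSO(Y)$. We may therefore assume that $q(k-k_0)$ is always even. Then $\tilde c_k(s)=c_k(s)g(s+k)/g(s+k_0)$ is a polynomial. Define the polynomial operator
\[
\cL=\sum_ku^{k-k_0}\,\tilde c_k(u\partial-k_0).
\]
Since $\E Y^n=g(n)\E U^n$, for every integer $n\ge0$ we have
\[
\E(\cL u^n)(U)=\frac{\E(\cB y^{n-k_0})(Y)}{g(n)}=0 .
\]
As $U$ is bounded, polynomial approximation gives $\cL\in\PSO(U)$. By (\ref{eq:hyp}), $\sum_k\tilde c_k(s)\beta(s+k)=0$, which is the same as $\sum_kc_k(s)N(s+k)=0$. By analyticity this holds whenever $\Re s$ is large.

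Integrating by parts along the ray gives $\int z^s\cB^*\nu\dd z=0$ for these $s$. The boundary terms vanish by Cauchy's estimates in the sector. By uniqueness of Mellin transforms, $\cB^*\nu=0$ on the ray, and hence in the whole sector. Lemma \ref{lem:origin} now gives $\int_\R\nu\,\cB f\dd y=0$ for all $f\in\cO$.

One of $\Re\nu$ and $\Im\nu$ is a non-zero function $\nu_0$ on $\R$. For small $\eta>0$, the function $p+\eta\nu_0$ is the density of a twin.
\end{proof}

We next obtain $b$ from a critical point. The idea is that the equations satisfied by the law of $U$ at a real maximum depend algebraically on $P$, so they persist at complex critical points. We use the distributions $E_\lambda(w)=w_+^{\lambda-1}/\Gamma(\lambda)$, defined for all real $\lambda$ by analytic continuation. They satisfy
\begin{equation}\label{eq:rules}
E_\lambda'=E_{\lambda-1},\qquad wE_\lambda=\lambda E_{\lambda+1}.
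\end{equation}

\begin{lemma}\label{lem:cycle}
Almost every $P\in\cV$ has the following property. The number $0$ is not a critical value. For each critical value $v$ such that the segment $[0,v)$ contains no critical value, there is a non-zero $b\in L^1((0,1);\C)$, bounded near $0$, that satisfies (\ref{eq:hyp}).
\end{lemma}

\begin{proof}
\emph{Step 1: genericity.} Fix a basis of $\cV$ with rational coefficients. Almost every $P$ satisfies these three conditions:
\begin{itemize}
\item[(a)] its coordinates are algebraically independent over $\mathbb Q$;
\item[(b)] $0$ is not a critical value, and all critical points are non-degenerate;
\item[(c)] $z$ and $\nabla P(z)$ are linearly independent whenever $z\ne0$ and $z\cdot z=P(z)=0$.
\end{itemize}
Indeed, the complexification of $\cV$ contains the harmonic forms $(a\cdot x)^q$ with $a\cdot a=0$. These have no common zero except the origin, and their differentials span the cotangent space of $\Sigma$ at each point. By the theorems of Bertini and Sard, (b) and (c) hold outside a proper algebraic subset.

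\emph{Step 2: a local series.} Let $z$ be a non-degenerate critical point with value $v$. In holomorphic Morse coordinates $\eta\in\C^{d-1}$ we have $P=v-\eta\cdot\eta$. The rotation invariant volume form of $\Sigma$ is $\Omega=G(\eta)\dd\eta$, with $G(0)\ne0$. Put
\[
\lambda=\frac{d-1}2,\qquad G_j=\frac{(\nabla^2)^jG(0)}{4^j\,j!\,G(0)},\qquad B(u)=\sum_{j\ge0}G_j\frac{(v-u)^{\lambda+j-1}}{\Gamma(\lambda+j)} .
\]
By Pizzetti's formula for spherical means, the series converges near $v$. It is a non-zero multiple of the integral of $\Omega/\mathrm dP$ over the sphere
\begin{equation}\label{eq:vanish}
\{\eta=\sqrt{v-u}\;\xi:\xi\in S^{d-2}\}\subset\{P=u\}.
\end{equation}
The $G_j$ are the normalised coefficients of the Laplace expansion of $\int e^{tP}\Omega$ at $z$, so they do not depend on the coordinates. In a fixed chart they are polynomials in the inverse Hessian and the Taylor coefficients of $P$.

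For a polynomial operator $\cL$, the rules (\ref{eq:rules}) give a formal identity
\begin{equation}\label{eq:formal}
\cL^*\sum_{j\ge0}G_jE_{\lambda+j}(v-u)=\sum_{j\ge j_0}A_jE_{\lambda+j}(v-u).
\end{equation}
Each $A_j$ is a polynomial in $v$, the coefficients of $\cL$ and finitely many $G_i$.

\emph{Step 3: if $\cL\in\PSO(U)$, then all $A_j$ vanish.} The moments of $U$ are polynomials in the coordinates of $P$ with rational coefficients. For fixed bounds on order and degree, the conditions $\E(\cL u^n)(U)=0$, $n\ge0$, are linear equations for $\cL$ over the field generated by these coordinates. So $\PSO(U)$ is spanned by operators whose coefficients are rational polynomials in the coordinates, and it suffices to treat one such operator. By (a), its defining equations are polynomial identities. It is therefore the value at $P$ of a polynomial family $\cL_{P'}$ with $\cL_{P'}\in\PSO(P'(X/|X|))$ for every $P'\in\cV$.

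Let $\cV_0\subset\cV$ consist of the forms that are critical at $e_1$. The group $SO(d,\C)$ is transitive on $\Sigma$ and preserves $\cV\otimes\C$. Hence every pair consisting of a form and one of its critical points can be written as
\[
(P',z)=(Q\circ O^{-1},Oe_1),\qquad O\in SO(d,\C),\quad Q\in\cV_0\otimes\C .
\]
Form $A_j$ from $\cL_{P'}$ and this critical point. After multiplication by a power of the Hessian determinant of $Q$ at $e_1$, it is a polynomial in $(O,Q)$.

Suppose that $O$ and $Q$ are real, that $e_1$ is a non-degenerate global maximum of $Q$ on $S^{d-1}$, and that there is no other global maximum except possibly $-e_1$. Near $v=Q(e_1)$, the law of $P'(X/|X|)$ is then a positive multiple of $\sum_jG_jE_{\lambda+j}(v-u)$. It is annihilated by $\cL_{P'}^*$, so all $A_j$ vanish.

Such $Q$ form an open subset of $\cV_0$, and this subset is not empty. For $d=2$ it contains $x_1^q$. For $d\ge3$ it contains the zonal harmonic $\E(x_1+i\xi\cdot x')^q$, where $x'=(x_2,\dots,x_d)$ and $\xi$ is uniform on $S^{d-2}$. Since $SO(d,\C)$ is connected with real form $SO(d)$, the polynomials above vanish identically. In particular $A_j=0$ at $(P,z)$.

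\emph{Step 4: continuation to the origin.} By (c) and (B3), $B$ continues holomorphically along the segment $[0,v)$, including the point $0$. Put $b(\tau)=v^{1-\lambda}B(v\tau)$ for $\tau<1$, and $b(\tau)=0$ for $\tau>1$. Then $b$ is non-zero, integrable on $(0,1)$ and bounded near $0$. Near $\tau=1$,
\[
b=\sum_jG_jv^jE_{\lambda+j}(1-\tau).
\]
With $u=v\tau$, the distributions $v^jE_{\lambda+j}(1-\tau)$ obey the same rules as the symbols $E_{\lambda+j}(v-u)$ in (\ref{eq:formal}). So $\cL^*b=0$ near $\tau=1$ by Step 3, and on a neighbourhood of $[0,1]$ by analytic continuation. Testing against $(v\tau)^s\mathbf 1_{\{\tau>0\}}$, which has as many derivatives as we need for large $s$, gives (\ref{eq:hyp}).
\end{proof}

\subsection{Proof of Theorem \ref{thm:several}}

(i) There are finitely many critical values. Among those on the ray through a small critical value, take the one nearest the origin. It is also small, so Lemma \ref{lem:cycle} and Proposition \ref{prop:twin} apply.

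(iii) On the circle $(x_1,x_2)=(\sin\phi,\cos\phi)$, the form equals
\[
F(\phi)=\cos^e\!\phi\,\sin\phi\,(1+2\sin^2\phi).
\]
This function is odd and $F(\pi/4)\ge1$, so $M(P)\ge1$. On the imaginary axis, with $s=\sinh\xi$,
\[
F(i\xi)=i\,(1+s^2)^{e/2}\,s\,(1-2s^2).
\]
The logarithm of the real factor has negative second derivative in $s$ on $(0,1/\sqrt2)$. So this factor has a single critical point in that interval, a non-degenerate maximum. The corresponding critical value $v$ has argument $\pi/2$, and
\[
|v|\le\sqrt{3/2}\,\max_{s\ge0}s(1-2s^2)=\tfrac13<2^{-3/2}\le(\cos(\pi/q))^{q/2}.
\]
Thus $v$ is small.

Let $\phi_0(u)$ be the local inverse of $F$ with $\phi_0(0)=0$. If $e=0$, the density of $U$ near $0$ is $\phi_0'/\pi$. If $e=1$, it is $(\phi_0'-\phi_1')/\pi$, where $\phi_1$ is the local inverse with $\phi_1(0)=\pi/2$. In the latter case
\[
F(\pi/2+i\xi)=-i\sinh\xi\cosh\xi\,(1+2\cosh^2\xi),
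\]
so $\phi_1$ is holomorphic along the whole imaginary axis. The branch $\phi_0$ continues along $[0,v)$ and has a square root singularity at $v$. One turn around $v$ gives a second branch $\tilde\phi_0$. It continues back along the segment and is holomorphic at $u=0$, where $s=1/\sqrt2$.

Let $\cL\in\PSO(U)$. Then $\cL^*$ annihilates the density of $U$ near $0$ and all its analytic continuations. So it annihilates $B=\phi_0'-\tilde\phi_0'$, which near $v$ is $(v-u)^{-1/2}$ times a non-vanishing holomorphic function. Expand $B$ as in (\ref{eq:formal}) with $\lambda=1/2$. No $1/\Gamma(\lambda+j)$ is zero, so all $A_j$ vanish. As in Step 4 above, $b(\tau)=B(v\tau)$ satisfies (\ref{eq:hyp}), and Proposition \ref{prop:twin} applies.

(ii) By the implicit function theorem, it suffices to find one $P\in\cV$ with a non-degenerate critical point whose value is small and non-real. For $d=2$ this was done in (iii).

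For $d\ge3$, a harmonic polynomial may be prescribed by arbitrary polynomial Cauchy data on the hyperplane $x_3=0$. Let $P_0$ be the harmonic form with data
\[
P_0=x_1^{q-2}\sum_{j\ge4}x_j^2,\qquad\partial_3P_0=x_1^{q-3}(x_1^2+2x_2^2)\qquad\text{on }x_3=0 .
\]
At $z_0=(\sqrt2,i,0,\dots,0)\in\Sigma$, both $P_0$ and $\nabla P_0$ vanish. The tangent space there has basis $t=(-i,\sqrt2,0,\dots,0),e_3,\dots,e_d$. In this basis the Hessian is block diagonal. The block on $t,e_3$ has $(t,t)$ entry $0$ and $(t,e_3)$ entry $2^{q/2}i$, and the remaining diagonal entries equal $2^{q/2}$. So $z_0$ is non-degenerate. Also $M(P_0)>0$, since a non-zero harmonic form of positive degree has mean zero on the sphere.

The real harmonic form $H=\frac1{2i}[(x_1+ix_2)^q-(x_1-ix_2)^q]$ satisfies
\[
H(z_0)=\tfrac i2\big[(\sqrt2+1)^q-(\sqrt2-1)^q\big].
\]
Hence $P_0+\varepsilon H$ has a non-degenerate critical point near $z_0$, with value $v=\varepsilon H(z_0)+O(\varepsilon^2)$. As $\varepsilon\downarrow0$ we have $v\to0$, $\psi\to\pi/q<\pi/2$ and $M(P_0+\varepsilon H)\to M(P_0)$. So $v$ is small and non-real for small $\varepsilon$. \hfill$\square$

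\appendix

\section{Further proofs}

\noindent\emph{Proof of Theorem \ref{thm:solve}.}
Consider first a system $u'=A(s)u+g$ on $[s_0,\infty)$ with $A$ rational and $s_0$ large. With $\Psi$ and $Q$ as in (B1), a solution is
\[
u(s)=\Psi(s)\int^se^{Q(s)-Q(t)}\Psi(t)^{-1}g(t)\dd t,
\]
where the lower limit is chosen separately in each component. Each $\Re Q_j$ is eventually monotone, and either is constant or tends to $\pm\infty$ like a power of $s$. We use two choices.
\begin{itemize}
\item If $g=O(s^n)$, take the lower limit $\infty$ when $\Re Q_j\to+\infty$, and $s_0$ otherwise. Then $u=O(s^{n+L})$, with $L$ independent of $g$.
\item If $g$ decays faster than every power, take the lower limit $s_0$ when $\Re Q_j\to-\infty$, and $\infty$ otherwise. Then $u$ decays faster than every power.
\end{itemize}
Differentiating the system gives corresponding bounds for the derivatives of $u$ in terms of those of $g$. Taking real parts, the first choice solves $\cA f=h$ near $\pm\infty$, with growth exponents for the derivatives of $f$ that depend only on those of $h$.

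Next let $y_0$ be a real zero of the leading coefficient $p_T$. There are an integer $w$ and a non-zero polynomial $I$ such that $\cA(y-y_0)^n=I(n)(y-y_0)^{n+w}+\text{higher powers}$. Hence, for some $n_1$, every formal power series of order at least $n_1$ is the image under $\cA$ of a formal power series. By Borel's lemma, for smooth $h$ there is a smooth $f_0$ such that $h-\cA f_0$ is a polynomial of degree less than $n_1$ plus a function flat at $y_0$. We apply the second choice above with $s=1/|y-y_0|$ on each side of $y_0$. It shows that the flat part is, near $y_0$, the image under $\cA$ of a flat function.

Cut off these local solutions and subtract their images from $h$. Modulo a fixed finite dimensional subspace of $C_c^\infty(\R)$, the remainder has compact support in $\{p_T\ne0\}$. On each component $J$ of this set, $\cA C_c^\infty(J)$ has codimension at most $T$ in $C_c^\infty(J)$. To see this, solve the equation with zero data to the left of the support, and read off the $T$ Cauchy data at the right. Therefore
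\[
\cO=\cA\cO\oplus\mathrm{span}(h_1,\dots,h_N)
\]
for some linearly independent $h_i\in C_c^\infty(\R)$. Taking the dual basis proves (i).

For a sequence $\mathbf n=(n_j)$, let $\cO_{\mathbf n}$ be the Fr\'echet space with seminorms $\sup_y|h^{(j)}(y)|(1+|y|)^{-n_j}$. The construction shows that for each $\mathbf n$ there is $\mathbf n'$ such that (\ref{eq:solve}) has a solution in $\cO_{\mathbf n'}$ whenever $h\in\cO_{\mathbf n}$. The space $\{(f,c)\in\cO_{\mathbf n'}\times\R^N:\cA f\in\cO_{\mathbf n}\}$ is a Fr\'echet space in the graph topology. The map $(f,c)\mapsto\cA f+\sum_ic_ih_i$ sends it continuously onto $\cO_{\mathbf n}$, so this map is open. For $\mathbf n=0$ this gives (ii). For general $\mathbf n$ it shows that each $\kappa_i$ is continuous on $\cO_{\mathbf n}$. This gives (iii), because $h\chi(\cdot/R)\to h$ in $\cO_{\mathbf n}$ for suitable $\mathbf n$. \hfill$\square$

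\medskip
\noindent\emph{Proof of Lemma \ref{lem:sign}.}
In this proof, derivatives are taken with respect to $\sigma$. We build an operator $L$ that annihilates the class, one function at a time, starting from the identity. At each stage $Lw_j=gw_j$, where $g$ is a convergent power series in $\sigma^{-1/2}$. If $g=0$ we keep $L$. Otherwise we replace $L$ by $(\partial_\sigma-w_j'/w_j-g'/g)L$, and we note that $g'/g=O(1/\sigma)$. The coefficients of the final operator converge, as $\sigma\to\infty$, to those of
\[
L_\infty=\prod_j(\partial_\sigma+\zeta_j^2),
\]
where the product runs over some of the branches in the class. Let $r$ be its order.

For $w\in V$, the vector $\mathbf w=(w,w',\dots,w^{(r-1)})$ satisfies $\mathbf w'=(A_\infty+o(1))\mathbf w$. The eigenvalues of $A_\infty$ have real part at least $-\gamma$. In a suitable Hermitian norm, therefore, $(\log|\mathbf w|)'\ge-\gamma-\varepsilon$ for large $\sigma$. Hence
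\[
|\mathbf w(\sigma)|\ge c\|w\|e^{-(\gamma+\varepsilon)\sigma}.
\]

It remains to find an interval of length $c$ in $[\sigma,\sigma+A]$ on which $|w|\ge c|\mathbf w(\sigma)|$, or in the oscillating case $w\le-c|\mathbf w(\sigma)|$. Suppose that no constants $c,A,\sigma_1$ work. Choose counterexamples $w^{[m]}$ and $\sigma_m\to\infty$ with $c=1/m$ and $A=m$. Along a subsequence, the functions $w^{[m]}(\sigma_m+\cdot)/|\mathbf w^{[m]}(\sigma_m)|$ converge locally uniformly on $[0,\infty)$ to a non-zero real solution $u$ of $L_\infty u=0$. In the first case the choice of counterexamples forces $u=0$, a contradiction. In the oscillating case it forces $u\ge0$. But $L_\infty$ then has no real characteristic root. After division by its dominant growth $s^ke^{as}$, the function $u(s)$ differs by $o(1)$ from a non-zero trigonometric sum of mean zero. So $u$ takes negative values, which is again a contradiction. \hfill$\square$

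\section{Results from the literature}

\noindent(B1) \emph{Hukuhara--Turrittin theorem} (see \cite[Section 19]{wasow}). A system $u'=A(s)u$ with rational coefficients has, for large $s>0$, a fundamental matrix $\Psi(s)e^{Q(s)}$. Here $Q$ is diagonal, its entries $Q_j$ are polynomials in a root of $s$, and $\Psi$ and $\Psi^{-1}$ have at most polynomial growth.

\medskip
\noindent(B2) \emph{Liouville's independence theorem.} Let $a_j$ and $g_j$ be algebraic functions, with $g_j-g_k$ non-constant for $j\ne k$. If $\sum_ja_je^{g_j}=0$, then all $a_j$ vanish. (Divide a shortest relation by one of its terms and differentiate.)

\medskip
\noindent(B3) \emph{Continuation of periods.} The integral of a holomorphic form $\Omega/\mathrm dP$ over a continuously varying compact cycle in the regular fibres $\{P=u\}$ is holomorphic in $u$; see \cite[Chapter 10]{agv}. The fibres of $P:\Sigma\to\C$ have the projective closures $\{z\cdot z=z_0^2,\ P(z)=uz_0^q\}$. Under condition (c) of Lemma \ref{lem:cycle}, these closures are smooth along $z_0=0$ and transversal to that hyperplane, for every $u$. By Ehresmann's theorem for pairs, $P$ is a locally trivial fibration over its regular values. So the sphere (\ref{eq:vanish}) can be transported, and its period continued, along any path of regular values.

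\medskip
\noindent(B4) \emph{Critical points of given index.} Let $P$ be as in Corollary \ref{cor:typical}. By \cite[Theorem 2.1]{abc}, the expected number of critical points of index $k$ on $S^{d-1}$ with $|P|>\varepsilon\sqrt d$ is at most
\[
2(q-1)^{d/2}\,\mathbb P(|\Lambda_k|>\varepsilon/\sqrt2).
\]
Here $\Lambda_0\le\dots\le\Lambda_{d-1}$ are the eigenvalues of a GOE matrix whose entries have variances $(1+\delta_{ij})/(2d)$. For $k=\lfloor d/2\rfloor$ this probability is at most $e^{-cd^2}$ for large $d$, by the large deviation principle for the empirical spectral measure \cite{bg}.

\medskip
\noindent(B5) \emph{Critical points below a given level} \cite[Corollary 2]{sz}. Let $P$ be as above, with $q\ge32$ and $-2\sqrt{(q-1)/q}<u\le0$. Let $C_d(u)$ be the number of critical points on $S^{d-1}$ with $P<u\sqrt d$. Then $d^{-1}\log C_d(u)$ converges in probability to
\[
\Theta_q(u)=\tfrac12\log(q-1)-\tfrac{q-2}{4(q-1)}u^2 .
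\]

\end{document}
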